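\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\WST}{\textsf{2WST}\xspace}
\newcommand{\WSTs}{\textsf{2WST}s\xspace}
\newcommand{\opt}{\operatorname{\mathsf{opt}}}
\newcommand{\test}[2]{\langle{#1}\,#2\rangle}
\newcommand{\op}[1]{\textsf{#1}}
\newcommand{\eps}{\varepsilon}

\title{Cubic Lower Bounds for Search Trees with Two-Way Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ weighted, ordered keys, we consider the complexity of finding a minimum-cost search tree built from equality tests and less-than tests. The analogous problem takes $O(n^2)$ time with three-way comparisons, and $O(n\log n)$ time with less-than tests alone. We give the first cubic lower bounds for the problem. Unconditionally, every pure dynamic program needs $n^{3-o(1)}$ operations. Under the combinatorial clique hypothesis so does every combinatorial algorithm, even for polynomially bounded integer weights, where this matches a known upper bound. For unrestricted algorithms, the problem is at least as hard as finding a minimum-weight triangle in an implicitly given graph with $n^{1-o(1)}$ vertices. The bounds carry over to classification trees and to trees that handle unsuccessful queries.
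\end{abstract}

\section{Introduction}\label{sec:intro}

Given $n$ weighted, ordered keys, a \emph{two-way-comparison search tree} (\WST) identifies any given key $q$ using equality tests (``$q=k$?'') and less-than tests (``$q<k$?''). Its \emph{cost} is the sum, over the keys, of the key's weight times the number of tests made in searching for it. We ask how quickly a minimum-cost \WST can be found.

Knuth's algorithm finds an optimal tree with three-way comparisons in $O(n^2)$ time~\cite{Knuth71}. The known algorithms for \WSTs, and for the more general classification trees of Chrobak and Young~\cite{CY}, are slower by at least a linear factor. It has been unclear whether this gap is inherent, or whether the right speed-up is still to be found.

We prove three lower bounds that attribute the gap to the problem itself.
\begin{itemize}
\item Every pure dynamic program for optimal \WSTs uses at least $n^3/2^{O(\sqrt{\log n})}$ operations, even if it may depend arbitrarily on the sorted order of the weights (Theorem~\ref{thm:dp}). This bound is unconditional.
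\item Minimum-weight $k$-clique in $N$-vertex graphs reduces to a \WST instance with $O(N^{k/3+5})$ keys, for each fixed $k\ge 6$ divisible by three (Theorem~\ref{thm:clique}). So, under the combinatorial clique hypothesis, no combinatorial algorithm runs in time $O(n^{3-\eps})$, even for integer weights of size $O(n^3)$. For such weights, time $O(n^3\log n)$ is achievable~\cite{ACMSV}.
\item Any $O(n^c)$-time algorithm, combinatorial or not, finds a minimum-weight triangle in time $O(V^{c+\eps})$ in every $V$-vertex graph whose edge weights are computed by small branching programs (Theorem~\ref{thm:triangle}). Matching Knuth's bound would thus solve that problem in about the time needed to write down the weight matrix.
\end{itemize}

\paragraph{Related work.}
With three-way comparisons, the natural dynamic program takes cubic time. Knuth~\cite{Knuth71} saved a linear factor using a monotonicity property, which Yao~\cite{Yao} later derived from the quadrangle inequality. Trees with only less-than tests are the alphabetic trees of Gilbert and Moore~\cite{GM}. Optimal ones can be found in $O(n\log n)$ time~\cite{HT,GW}.

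Knuth proposed the study of trees that mix both two-way tests~\cite[\S6.2.2, Exercise~33]{Knuth98}. Anderson et al.~\cite{AKKL} gave the first polynomial-time algorithm, with running time $O(n^4)$. Chrobak et al.~\cite{CGMY} simplified it and extended it to unsuccessful queries. Chrobak and Young~\cite{CY} obtained the same time bound for \emph{decision trees}, which need only find the query's class in a given partition. Search trees are the case of singleton classes, so our lower bounds apply to their problem too. Dagan et al.~\cite{DFGM} showed that some \WST always comes within one test per query of the entropy bound.

The closest earlier work is by Atalig et al.~\cite{ACMSV}, who set out to explain the gap between two-way and three-way comparisons. They gave counterexamples to the quadrangle inequality and to several related properties. They also gave an $O(n^3\log(nR))$-time algorithm for weights in $[1,R]$. Their counterexamples rule out particular speed-ups. We know of no earlier superquadratic lower bound for \WSTs, either conditional or in a restricted model.

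Several of our ingredients come from other settings. Splitting a clique into three groups is due to Ne\v{s}et\v{r}il and Poljak~\cite{NP}. Checking the groups pairwise with a stack is the basis of lower bounds for parsing~\cite{ABV} and pushdown reachability~\cite{HKP,KD,BCM}. Branching programs were used as a source of fine-grained hardness by Abboud et al.~\cite{AHVW}. Our last step is the Sidon-set method for monotone circuits~\cite{Schnorr,GS}; see~\cite{Jukna} for its use with dynamic programs. What is new here is that a list of key weights, with no other input structure, can force an optimal tree to carry out such a computation.

\paragraph{Our contributions.}
Represent a key of depth $d$ by a \emph{tile} of length proportional to $2^{-d}$, and lay the tiles end to end in key order. Theorem~\ref{thm:layout} (Section~\ref{sec:layout}) characterizes the depth sequences of \WSTs by one local rule: a tile of length $\ell$ must not straddle a multiple of $2\ell$. Theorem~\ref{thm:weights} (Section~\ref{sec:weights}) shows that the weights can confine each tile to one prescribed length, or to two consecutive lengths with a prescribed difference in price.

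Now read the tiles from left to right, and regard the binary expansion of the current position as a memory. A long tile can test and change a high-order bit while leaving the lower-order bits intact. This is the effect of an equality test, and it is impossible in an alphabetic tree. Theorem~\ref{thm:simulation} (Section~\ref{sec:stack}) uses it to simulate nondeterministic stack programs. The number of keys is exponential only in how far below the top of the stack the program looks. The rest of the stack affects just the magnitude of the weights.

Section~\ref{sec:reductions} gives stack programs that choose the three corners of a triangle while keeping only one corner near the top. This is the source of the exponent three. Section~\ref{sec:dp} derives the unconditional bound.

\paragraph{The role of hardness assumptions.}
The \emph{combinatorial clique hypothesis} says that, for all $k\ge3$ and $\eps>0$, no combinatorial algorithm detects a $k$-clique in time $O(N^{k-\eps})$ (see e.g.~\cite{ABV}). As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and similar algebraic methods.

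The restriction matters. Alman and Vassilevska Williams~\cite{AV} recently found a slightly subcubic algebraic algorithm for the $(\min,+)$-product (improved in~\cite{SY}), refuting the minimum-weight clique hypothesis. Other recent preprints report that the exponential-time hypothesis and the unrestricted clique hypothesis also fail (see the references in~\cite{MIT}). We assume none of these, and we do not claim that algebraic algorithms for \WSTs need cubic time. For unrestricted algorithms our result is the reduction in Theorem~\ref{thm:triangle}. All the numbered theorems are unconditional.

\subsection{Definitions}\label{sec:defs}

A \WST \emph{instance} consists of keys $1,\ldots,n$ with non-negative weights $w=(w_1,\ldots,w_n)$. A \emph{tree} for it is a rooted binary tree in which each non-leaf node has a test $\test{=}{k}$ or $\test{<}{k}$, with one child for each outcome, such that distinct keys reach distinct leaves. If key $i$ reaches a leaf of depth $d_i$, the cost is $\sum_i w_id_i$. Let $\opt(w)$ be the minimum cost.

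A tree is \emph{irreducible} if some key reaches each node and at least two keys reach each non-leaf node. Deleting redundant tests makes any tree irreducible and increases no depth. This model is the \emph{successful-queries} variant. The standard variant is treated at the end of Section~\ref{sec:dp}.

Logarithms are base two. A \emph{length} is a number $2^j$ with $j\in\mathbb Z$. For real $x$ and $y>0$, the remainder $x\bmod y$ lies in $[0,y)$. For a length $\ell$, the \emph{$\ell$-bit} of $z\ge0$ is $\lfloor z/\ell\rfloor\bmod 2$. Throughout, $N\ge2$ is a power of two and $D=\{0,1,\ldots,N-1\}$.

\section{Layout theorem for \WSTs}\label{sec:layout}

This section proves Theorem~\ref{thm:layout}, which lets us reason about sequences of lengths instead of trees.

\begin{definition}[layout]
A tile of length $\ell$ \emph{fits} at position $x$ if the open interval $(x,x+\ell)$ contains no multiple of $2\ell$, that is, if
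\[
x\bmod 2\ell\;\le\;\ell .
\]
For a length $L$, a \emph{layout of size $L$} is a sequence of lengths $s_1,\ldots,s_n$ with sum $L$ such that each $s_i$ fits at position $s_1+\cdots+s_{i-1}$.
\end{definition}

\begin{theorem}\label{thm:layout}
Fix a length $L$. Integers $d_1,\ldots,d_n$ are the key depths in some irreducible \WST if and only if $L2^{-d_1},\ldots,L2^{-d_n}$ is a layout of size $L$.
\end{theorem}

\paragraph{Intuition.}
In the classical rule for alphabetic trees (see e.g.~\cite{Yeung}), each tile must start at a multiple of its own length. Equality tests relax this rule by one level. For example, $(1,4,1,2)$ is a layout of size $8$, realized by a tree whose root is $\test{=}{2}$. The sequence $(1,2,2,2,1)$ satisfies Kraft's equality but is not a layout, because its third tile straddles $4$.

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
Use induction on $n$. The case $n=1$ is immediate, so assume $n\ge2$. In both directions every tile then has length at most $L/2$. A tile of length $L/2$ fits anywhere within $[0,L]$. For a shorter tile, of length $\ell$, the number $L/2$ is a multiple of $2\ell$, so shifting the tile by $L/2$ does not affect whether it fits.

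Given an irreducible tree, the two subtrees of the root give layouts of size $L/2$, by induction. If the root is a less-than test, the full sequence is their concatenation. If the root is $\test{=}{h}$, the full sequence is obtained by inserting tile $h$, of length $L/2$, into the layout for the no-subtree. In either case, each tile of length less than $L/2$ keeps its position or shifts by $L/2$. So all tiles fit.

Conversely, consider a layout of size $L$. If the midpoint $L/2$ is a boundary between tiles, then the two sides are layouts of size $L/2$. Apply induction to each, and join the two trees by a less-than test. Otherwise the midpoint is interior to some tile $h$. That tile fits, so $L/2$ is not a multiple of $2s_h$, which forces $s_h=L/2$. Deleting tile $h$ shifts the later tiles by $L/2$ and leaves a layout of size $L/2$. Apply induction to it, and make the resulting tree the no-subtree of $\test{=}{h}$.
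\end{proof}

\section{Weights can enforce any tile program}\label{sec:weights}

This section defines tile programs, then shows that any such program can be encoded in the weights of a \WST instance.

\begin{definition}[tile program]
A \emph{tile program} is a sequence of tiles, each with a \emph{nominal length} $\ell_i$. A \emph{rigid} tile must take length $\ell_i$. A \emph{flexible} tile has a real \emph{price} $c_i$, possibly negative. It may be \emph{short}, taking length $\ell_i$ for free, or \emph{long}, taking length $2\ell_i$ at price $c_i$.

A \emph{run} gives each tile a permitted length so that, when the tiles are placed end to end from position $0$, all of them fit. Its price is the total price of its long tiles.
\end{definition}

Multiplying all lengths by a power of two does not change the runs. So we may assume here that the least nominal length is $1$.

\begin{theorem}\label{thm:weights}
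Consider a tile program with least nominal length $1$, and a length $L$ such that some run ends at position $L$. Let $C\ge\sum_i|c_i|$ be an integer and let $B=8(C+1)$. Define
\[
w_i=\begin{cases}\tfrac34B\ell_i&\text{if tile $i$ is rigid,}\\ B\ell_i-c_i&\text{if tile $i$ is flexible,}\end{cases}
\qquad
\Gamma=\sum_i w_i\log\frac{L}{\ell_i}-B\Big(L-\sum_i\ell_i\Big).
\]
Then $\opt(w)-\Gamma$ is the minimum price of a run that ends at $L$.
\end{theorem}

The weights are positive, and they are integers if the prices are. In the proof, $B$ acts as a Lagrange multiplier for the constraint that the lengths sum to $L$.

\begin{proof}
By Theorem~\ref{thm:layout}, $\opt(w)$ is the minimum of $\sum_iw_i\log(L/s_i)$ over the layouts $(s_i)$ of size $L$. Using $\sum_is_i=L$, this sum equals $\Gamma+\sum_ie_i(s_i)$, where
\[
e_i(s)=B(s-\ell_i)-w_i\log(s/\ell_i).
\]
Each $e_i$ is convex and $e_i(\ell_i)=0$. For a rigid tile,
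\[
e_i(\ell_i/2)=e_i(2\ell_i)=B\ell_i/4 .
\]
For a flexible tile,
\[
e_i(\ell_i/2)=B\ell_i/2-c_i,\qquad e_i(2\ell_i)=c_i,\qquad e_i(4\ell_i)=B\ell_i+2c_i .
\]
So $e_i(s)\ge2C+2$ at the two nearest lengths that are not permitted. By convexity the same holds at every length that is not permitted. Hence a layout using such a length has $\sum_ie_i(s_i)\ge2C+2-C>C$.

The remaining layouts are exactly the runs that end at $L$. For each of these, $\sum_ie_i(s_i)$ is its price, which is at most $C$. By assumption there is at least one.
\end{proof}

\section{Tile programs can simulate a stack}\label{sec:stack}

This section proves Theorem~\ref{thm:simulation}, the main construction.

\begin{definition}[stack program]
A \emph{stack program} is a fixed sequence of instructions acting on a stack of elements of $D$. The stack starts and ends empty. There are four kinds of instruction:
\begin{itemize}
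\item \op{push} puts a nondeterministically chosen element on top;
\item \op{pop} removes the top entry;
\item $\op{swap}(p)$ exchanges the $p$th and $(p+1)$st entries from the top;
\item $\op{pay}(g)$, for a table $g:D^r\to[0,\infty]$ with $1\le r\le3$, pays the value of $g$ on the top $r$ entries.
\end{itemize}
The program's \emph{value} is the minimum total payment of any execution. Its \emph{height} is the maximum size of the stack. It has \emph{reach} $s\ge3$ if each $\op{swap}(p)$ has $p<s$.
\end{definition}

\begin{theorem}\label{thm:simulation}
Consider a stack program with finite value, $\tau$ instructions, height $H$, and reach $s$, whose finite table entries are at most an integer $M\ge1$. Let $\Lambda=4N$. There are a length $L$ and a tile program with $n=\Theta(\tau s\Lambda^{s+4})$ tiles such that
\begin{enumerate}
\item[(i)] every run ends at $L$, and the minimum price of a run is the value of the stack program;
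\item[(ii)] all nominal lengths lie between $\Lambda^{-H-1}/2$ and $1/2$;
\item[(iii)] $\sum_i|c_i|=O(\tau^2sN^3M)$, and the prices are integers if the finite table entries are.
\end{enumerate}
The hidden constants are absolute. The tile program can be built in $O(n)$ arithmetic operations.
\end{theorem}

\paragraph{Intuition.}
We keep the stack in the binary expansion of the position, with the top entry in the lowest-order bits. Whether a tile of length $\ell$ fits depends only on the position modulo $2\ell$. So entries deep in the stack are invisible to the short tiles that work near the top. To operate on a bit, we first align the position using tiles that are shorter than every bit in use. The number of those tiles is exponential in the distance from that bit to the top of the stack.

\paragraph{Base, state, and padding.}
We write the tile program from left to right. At each point we express the current position as $\beta+z$. The \emph{base} $\beta$ is the same in all runs and is known as we write the program. The \emph{state} $z\ge0$ depends on the run. Initially both are $0$. There is also a current \emph{unit}, a length $u$, and we maintain the invariant
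\begin{equation}\label{eq:inv}
\text{$\beta$ is a multiple of $u$, and $z$ is a multiple of $2u$.}
\end{equation}

A \emph{padding tile} is a rigid tile of length $u$. By~\eqref{eq:inv} it always fits. We account for it by adding $u$ to the base. For a length $U\ge u$ and a multiple $a$ of $u$, to \emph{pad to $a$ modulo $U$} is to append between $1$ and $U/u$ padding tiles so that $\beta\equiv a\pmod U$.

The next lemma gives three gadgets that operate on single bits.

\begin{lemma}\label{lem:bits}
Let $\ell\ge2u$ be a length. Each gadget below has $O(\ell/u)$ tiles and preserves~\eqref{eq:inv}. When its precondition holds, the ways of placing its tiles are exactly as described.
\begin{enumerate}
\item[(a)] $\op{Guess}(\ell,c)$. Precondition: the $\ell$-bit and $2\ell$-bit of $z$ are zero. For each $b\in\{0,1\}$ there is one placement. It adds $b\ell$ to $z$, at price $bc$.
\item[(b)] $\op{Erase}(\ell)$. Precondition: the $2\ell$-bit of $z$ is zero. There is one placement. It sets the $\ell$-bit of $z$ to zero, at price $0$.
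\item[(c)] $\op{Threshold}(\ell,\theta,c)$, for a multiple $\theta\in[0,\ell)$ of $2u$. Precondition: as in (a). There is one placement. It leaves $z$ unchanged, at price $c$ if $z\bmod\ell\ge\theta$ and at price $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=z\bmod\ell$. By~\eqref{eq:inv}, $0<\rho+u<\ell$.

\smallskip\noindent\emph{Part (a).}
Pad to $u$ modulo $4\ell$, then append a flexible tile of nominal length $\ell$ and price $c$. Its position modulo $4\ell$ is $\rho+u<\ell$, so it fits whether short or long. Its length is $\ell+b\ell$, where $b=1$ if it is long. Add $\ell$ to the base and $b\ell$ to the state.

\smallskip\noindent\emph{Part (b).}
Let $b$ be the $\ell$-bit of $z$. Pad to $\ell+u$ modulo $4\ell$, then append a flexible tile of nominal length $\ell$ and price $0$. Its position modulo $4\ell$ is $(1+b)\ell+\rho+u$. If $b=0$, this lies in $(\ell,2\ell)$, so only the long tile fits. If $b=1$, it lies in $(2\ell,3\ell)$, so only the short tile fits. In both cases the length is $2\ell-b\ell$. Add $2\ell$ to the base and subtract $b\ell$ from the state.

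\smallskip\noindent\emph{Part (c).}
First apply $\op{Guess}(\ell,c)$, and let $b$ be the guessed bit. Next pad to $\ell-\theta+u$ modulo $2\ell$, and append a rigid tile of length $\ell$, adding $\ell$ to the base. Modulo $2\ell$, this tile's position is
\[
(1+b)\ell+y,\qquad\text{where }y=\rho-\theta+u .
\]
Here $y$ is an odd multiple of $u$ with $|y|<\ell$, and $y>0$ if and only if $\rho\ge\theta$. If $b=0$, the tile fits if and only if $y<0$. If $b=1$, it fits if and only if $y>0$. So exactly one guess survives, and it is $b=1$ precisely when $\rho\ge\theta$. Finally apply $\op{Erase}(\ell)$ to restore the state.
\end{proof}

\paragraph{Cells.}
Next we group the bits into cells. When there are $h$ cells, the unit and the state are
\[
u=\Lambda^{-h}/2,\qquad z=\sum_{t=1}^hv_t\Lambda^{-t},
\]
where $v_t\in D$ is the content of cell $t$. Because $\Lambda=4N$, the two bits just above each cell $t$ are zero. These are the $N\Lambda^{-t}$-bit and the $2N\Lambda^{-t}$-bit.

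To \emph{add a cell}, increase $h$ by one and set $v_h=0$. This takes no tiles. To \emph{remove a cell}, when $v_h=0$, pad to $0$ modulo $\Lambda u$ and then decrease $h$ by one. This takes at most $\Lambda$ tiles. Both steps preserve~\eqref{eq:inv}.

\begin{lemma}\label{lem:cells}
For any cell $t\ge h-s$, each of the following can be done with $O(\Lambda^{s+4})$ tiles, leaving the other cells unchanged.
\begin{enumerate}
\item[(a)] $\op{Fill}(t)$: given $v_t=0$, set $v_t$ to any element of $D$, at price $0$.
\item[(b)] $\op{Clear}(t)$: set $v_t$ to $0$, at price $0$.
\item[(c)] $\op{Charge}(t,g)$, for $g:D^r\to\mathbb R$ with $r\le3$ and $t+r-1\le h$: change no cell, at price $g(v_t,\ldots,v_{t+r-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \op{Fill}, apply $\op{Guess}(2^j\Lambda^{-t},0)$ for $j=0,1,\ldots,\log N-1$. For \op{Clear}, apply $\op{Erase}(2^j\Lambda^{-t})$ for the same values of $j$ in decreasing order. The order of the steps, and the zero bits above the cell, ensure the preconditions.

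For \op{Charge}, let $\ell=N\Lambda^{-t}$. The $\ell$-bit and $2\ell$-bit of $z$ are zero, and $z\bmod\ell=\sum_{t'\ge t}v_{t'}\Lambda^{-t'}$. For $y=(y_0,\ldots,y_{r-1})\in D^r$, define $\theta(y)=\sum_iy_i\Lambda^{-t-i}$. This is a multiple of $2u$ in $[0,\ell)$. The cells after $t+r-1$ contribute less than $\Lambda^{-(t+r-1)}$ to $z$. So $z\bmod\ell\ge\theta(y)$ if and only if $(v_t,\ldots,v_{t+r-1})$ is lexicographically at least $y$.

List $D^r$ in lexicographic order as $y^1,y^2,\ldots$. For each $i$ apply
\[
\op{Threshold}\big(\ell,\;\theta(y^i),\;g(y^i)-g(y^{i-1})\big),
\]
where $g(y^0)$ means $0$. The prices paid telescope to $g(v_t,\ldots,v_{t+r-1})$.

Each of the three operations uses at most $N^3$ gadgets. Each gadget has $O(\Lambda^{s+1})$ tiles, since $N\Lambda^{-t}/u\le2N\Lambda^s$.
\end{proof}

We now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
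Let $P=\tau M+1$, which exceeds the value of the stack program. Replace each infinite table entry by $P$. Store the stack in cells $1,\ldots,h$, with the top entry in cell $h$.

For \op{push}, add a cell and fill it. For \op{pop}, clear the last cell and remove it. For $\op{pay}(g)$, apply \op{Charge} to the last $r$ cells.

For swaps we use one more operation. Suppose $v_{t'}=0$ and $1\le|t-t'|\le2$. To \emph{move $t$ to $t'$}, fill cell $t'$, then charge $P$ if $v_{t'}\ne v_t$ and $0$ otherwise, then clear cell $t$. The charge involves at most three consecutive cells. Call the move \emph{faithful} if the charge is $0$. Faithful or not, the move leaves $v_t=0$.

Now consider $\op{swap}(p)$ on a stack of size $h$. It must exchange cells $t=h-p$ and $t+1$. Add cell $h+1$, and proceed as follows.
\begin{enumerate}
\item Move $i$ to $i+1$, for $i=h,h-1,\ldots,t$.
\item Move $t+2$ to $t$.
\item Move $i+1$ to $i$, for $i=t+2,\ldots,h$.
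\end{enumerate}
Then remove cell $h+1$, which is zero. If all the moves are faithful, the two entries are exchanged and the rest are unchanged. There are $O(s)$ moves. Lemma~\ref{lem:cells} applies to them because $t\ge(h+1)-s$.

After the last instruction, $h=0$ and $z=0$, so every run is at the same position $\beta$, a multiple of the unit $1/2$. So far there are $O(\tau s\Lambda^{s+4})$ tiles. No tile takes a length above $1/2$, so $\beta$ obeys the same bound. Let $L$ be the least power of two that exceeds both $\beta$ and $\tau s\Lambda^{s+4}$. Append padding tiles until the base is $L$. The total number of tiles is then $\Theta(\tau s\Lambda^{s+4})$.

The preconditions of all gadgets hold in every run, whether or not its moves are faithful. So the runs correspond to the choices of values in the \op{Fill} operations, and a run's price is the sum of its charges, all of which are non-negative. Runs with only faithful moves correspond to executions of the stack program. A run with an unfaithful move, or one that uses a formerly infinite table entry, has price at least $P$. This proves (i).

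Part (ii) holds because there are never more than $H+1$ cells. For Part (iii), a non-zero price occurs only in the \op{Guess} within a \op{Threshold} gadget. There are $O(\tau sN^3)$ such gadgets, and each price is at most $P$ in absolute value.
\end{proof}

Together, Theorems~\ref{thm:weights} and~\ref{thm:simulation} give the following.

\begin{corollary}\label{cor:stack}
Given a stack program as in Theorem~\ref{thm:simulation} whose finite table entries are integers, one can compute an integer $\Gamma$ and a \WST instance $w$ such that $\opt(w)-\Gamma$ is the program's value. The instance has $n=\Theta(\tau s\Lambda^{s+4})$ keys, with positive integer weights of size $O(\tau^2sN^3M\Lambda^{H+1})$. The computation takes $O(n)$ arithmetic operations.
\end{corollary}

\section{Reductions}\label{sec:reductions}

This section gives two stack programs, one for cliques and one for implicit triangles.

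In a program of reach $s$, any permutation of the top $s$ entries takes $O(s^2)$ swaps. So, with $O(s^2)$ instructions, we can pay a function of any three of these entries, or delete any one of them. We can also \emph{copy} any of the top $s-1$ entries: push a new entry, then pay $0$ if the two are equal and $\infty$ otherwise.

\paragraph{Cliques.}
An instance of \emph{minimum-weight $k$-clique} consists of tables $g_{ij}:D^2\to\{0,\ldots,M\}$ for $1\le i<j\le k$. Its value is
\[
\min_{v\in D^k}\;\sum_{i<j}g_{ij}(v_i,v_j).
\]
Detecting a $k$-clique in a graph on $D$ is the case $M=1$: let $g_{ij}(a,b)$ be $0$ if $ab$ is an edge and $1$ otherwise.

\begin{theorem}\label{thm:clique}
Fix $q\ge2$. Minimum-weight $3q$-clique reduces, in $O(n)$ arithmetic operations, to computing $\opt(w)$ for one \WST instance with $n=\Theta(N^{q+5})$ keys and positive integer weights of size $O(Mn^3)$.
\end{theorem}

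\begin{proof}
Split the $3q$ variables into groups $X$, $Y$, $Z$ of size $q$. We use four routines. In the last three, the top $q$ entries of the stack hold some group, called the \emph{current} group.
\begin{itemize}
\item \op{Load} pushes $q$ entries as the values of a new group, and pays $g_{ij}$ for each pair within the group.
\item \op{Send} copies each entry of the current group in turn, and moves the copy to just below the group.
\item \op{Receive} does the following $q$ times. The entry just below the current group is a copy of a variable from an earlier group. Pay for the $q$ pairs that it forms with the current group, then delete it.
\item \op{Drop} pops the current group.
\end{itemize}
Here is the program, with the stack shown after each line and its top on the right.
\[
\begin{array}{ll}
\op{Load }X;\ \op{Send};\ \op{Send}&X\,X\,X\\
\op{Drop};\ \op{Load }Y&X\,X\,Y\\
\op{Receive};\ \op{Send}&X\,Y\,Y\\
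\op{Drop};\ \op{Load }Z&X\,Y\,Z\\
\op{Receive};\ \op{Receive};\ \op{Drop}\qquad&\text{(empty)}
\end{array}
\]
Executions with finite payment correspond to assignments $v\in D^{3q}$, and each pays for every pair exactly once. So the program's value is that of the clique instance. The program has reach $q+1$, height $3q$, and $O(q^4)$ instructions. By Corollary~\ref{cor:stack}, $n=\Theta(N^{q+5})$ and the weights are $O(MN^{3q+4})=O(Mn^3)$.
\end{proof}

\begin{corollary}
Under the combinatorial clique hypothesis, for every $\eps>0$, no combinatorial algorithm finds optimal \WSTs in time $O(n^{3-\eps})$, even for positive integer weights of size $O(n^3)$.
\end{corollary}

\begin{proof}
We may assume $\eps\le1$. Such an algorithm would detect $3q$-cliques in time $O(N^{(3-\eps)(q+5)})$. This is $O(N^{3q-1})$ for any $q\ge16/\eps$.
\end{proof}

\paragraph{Implicit triangles.}
A \emph{weighted branching program} is a directed acyclic graph whose nodes are numbered $0,1,\ldots$ in topological order. Each non-sink node reads one input bit and has one outgoing edge for each value of that bit. Each edge has a cost in $\{0,\ldots,M\}$. An input determines a path from node $0$ to a sink, and the output is the cost of that path.

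An \emph{implicit triangle} instance with $V=2^\nu$ vertices per part consists of three such programs $F_{XY}$, $F_{YZ}$, $F_{XZ}$, each reading two $\nu$-bit strings. Its value is
\[
\min_{x,y,z\in\{0,1\}^\nu}\;F_{XY}(x,y)+F_{YZ}(y,z)+F_{XZ}(x,z).
\]
We know of no way to solve this problem that is polynomially faster than writing out the three matrices and taking a $(\min,+)$-product.

\begin{theorem}\label{thm:triangle}
Fix $q\ge1$ and let $V=N^q$. An implicit triangle instance whose programs have at most $N$ nodes each reduces, in $O(n)$ arithmetic operations, to computing $\opt(w)$ for one \WST instance with $n=O(N^{q+8})$ keys and integer weights of $O(N\log N+\log M)$ bits.
\end{theorem}

\begin{proof}
Represent each vertex as a group of $q$ entries. \op{Load} now pushes a group and pays nothing. For a branching program $F$, redefine the other two routines as follows.

$\op{Send}_F$ runs when the current group is the first argument of $F$. It considers the nodes that read a bit of this argument, in decreasing order. For each, it copies the entry containing that bit and moves the copy to just below the group. The copy for the earliest such node thus ends up highest.

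$\op{Receive}_F$ runs when the current group is the second argument and those copies lie just below it. It pushes an entry $\sigma$, paying $\infty$ unless $\sigma=0$. This entry names the node that $F$ has reached. The routine then processes each non-sink node $j$ in increasing order. Let $e$ be the entry containing the bit read by $j$. It is either in the current group or is the highest remaining copy. Push an entry $\sigma'$, and pay the following function of $(\sigma,\sigma',e)$.
\begin{itemize}
\item If $\sigma\ne j$, pay $0$ if $\sigma'=\sigma$, and $\infty$ otherwise.
\item If $\sigma=j$, the bit in $e$ selects an edge out of $j$. Pay its cost if $\sigma'$ is its head, and $\infty$ otherwise.
\end{itemize}
Delete $\sigma$, letting $\sigma'$ take its role, and delete $e$ if it is a copy. After the last node, pop $\sigma$. The only execution of $\op{Receive}_F$ with finite payment follows the path of $F$ and pays its output.

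The whole program is
\[
\begin{array}{l}
\op{Load }X;\ \op{Send}_{F_{XZ}};\ \op{Send}_{F_{XY}};\ \op{Drop};\\
\op{Load }Y;\ \op{Receive}_{F_{XY}};\ \op{Send}_{F_{YZ}};\ \op{Drop};\\
\op{Load }Z;\ \op{Receive}_{F_{YZ}};\ \op{Receive}_{F_{XZ}};\ \op{Drop}.
\end{array}
\]
Its value is that of the triangle instance. It has reach $q+3$, height $O(N)$, and $O(N)$ instructions. Apply Corollary~\ref{cor:stack}.
\end{proof}

\begin{corollary}\label{cor:triangle}
Suppose that optimal \WSTs for $b$-bit integer weights can be found in time $n^cb^{O(1)}$, where $c\ge1$. Then for every $\eps>0$ there is a $\delta>0$ such that implicit triangle instances with at most $V^\delta$ nodes per program and $M\le2^{V^\delta}$ can be solved in time $O(V^{c+\eps})$.
\end{corollary}

\begin{proof}
Take $\delta=1/q$ and $N=2^{\lceil\nu/q\rceil}$, extending the vertex names with unread bits. The time is $N^{c(q+8)+O(1)}$, where the $O(1)$ term does not depend on $q$. Choose $q$ large.
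\end{proof}

In particular, any $c<2$ would give a $2^{(1-\Omega(1))m}$-time satisfiability algorithm for $m$-variable branching programs of size $2^{o(m)}$, the barrier studied in~\cite{AHVW}. To see this, split the variables between $x$ and $y$, give cost $1$ to the edges into rejecting sinks, and let the other two programs output $0$.

\section{Lower bound for pure dynamic programs}\label{sec:dp}

This section proves the unconditional bound.

\begin{definition}[pure dynamic program]
Let $\pi$ be a permutation of the $n$ keys. A \emph{pure dynamic program for $\pi$} is a circuit with two-input $\min$ gates and two-input addition gates. Its inputs are arbitrary integer linear combinations of the weights, plus arbitrary real constants. It must output $\opt(w)$ for all real weights with $0\le w_{\pi(1)}\le\cdots\le w_{\pi(n)}$.
\end{definition}

Once the weights are sorted, the recurrences in~\cite{CGMY,CY} are circuits of this kind, with $O(n^4)$ gates. The definition does not restrict which subproblems are used.

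\begin{theorem}\label{thm:dp}
For every sufficiently large $n$ there is a permutation $\pi$ such that every pure dynamic program for $\pi$ has at least $n^3/2^{O(\sqrt{\log n})}$ $\min$ gates.
\end{theorem}

\begin{proof}
Let $q\ge2$, $k=3q$, and $N=2^q$. Let $g$ be the vector of all entries of the clique tables $g_{ij}$, now allowed to be real numbers in $[0,1]$. For $v\in D^k$, let $\chi_v$ be the $0/1$ vector that selects the entries $g_{ij}(v_i,v_j)$. Let $A=\{\chi_v:v\in D^k\}$, so $|A|=N^{3q}$.

Apply Theorem~\ref{thm:simulation}, with $M=1$, to the stack program from the proof of Theorem~\ref{thm:clique}. Only the prices depend on $g$. Each price is an affine function of $g$ with integer coefficients, and is at most $P$ in absolute value.

We make two changes to the construction. First, replace the $j$th gadget $\op{Threshold}(\ell,\theta,c)$, for each $j\ge1$, by the pair
\[
\op{Threshold}(\ell,\theta,c+3jP),\qquad\op{Threshold}(\ell,\theta,-3jP).
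\]
The pair has the same effect and total price as the original. Now each price that depends on $g$ stays within its own interval $[(3j-1)P,(3j+1)P]$, which contains no other price. The number of tiles is $q^{O(1)}(4N)^{q+5}\le2^{q^2+\alpha q}$, for an absolute constant $\alpha$. Choose $q$ as large as possible subject to $2^{q^2+\alpha q}\le n$. Then $2^{q^2}\ge n/2^{O(\sqrt{\log n})}$.

Second, split padding tiles into two rigid halves, repeatedly, until there are exactly $n$ tiles. In every run a padding tile starts at a multiple of its length, and then so do its halves. So splitting does not change the runs or their prices.

Rescale, and apply Theorem~\ref{thm:weights} with one value of $C$ that is valid for all $g$. This gives weights $w(g)$ and an offset $\Gamma(g)$, all affine in $g$ with integer coefficients, such that
\begin{equation}\label{eq:face}
\opt(w(g))-\Gamma(g)=\min_{a\in A}\,\langle a,g\rangle .
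\end{equation}
A rigid tile of nominal length $\ell$ has weight $\frac34B\ell$. A flexible one has weight strictly between $\frac78B\ell$ and $\frac98B\ell$. So the weight order between tiles of different kinds or different nominal lengths does not depend on $g$. Flexible tiles of equal nominal length are ordered by their prices, and by the first change that order does not depend on $g$ either. Hence a single permutation $\pi$ sorts $w(g)$ for all $g$.

Take any pure dynamic program for $\pi$. Substitute $w(g)$ for $w$, and add $-\Gamma(g)$ to the output. The resulting circuit computes the right-hand side of~\eqref{eq:face}, and has no additional $\min$ gates. To finish we show that it has at least $|A|/2=2^{3q^2-1}$ of them.

Let $g^0$ be the vector with all entries $1/2$. To each input or gate $f$, assign a finite set $X_f$ of integer vectors, as follows. For an input, $X_f$ contains just its gradient with respect to $g$. For an addition gate, $X_f$ is the Minkowski sum of its children's sets. For a $\min$ gate, $X_f$ is the union of the sets of those children that attain the minimum at $g^0$. By induction, for all sufficiently small vectors $\delta$,
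\[
f(g^0+\delta)=f(g^0)+\min_{x\in X_f}\langle x,\delta\rangle .
\]
All vectors in $A$ have the same inner product with $g^0$. So the output's set $X$ satisfies $\min_{x\in X}\langle x,\delta\rangle=\min_{a\in A}\langle a,\delta\rangle$ for all small $\delta$, and by scaling for all $\delta$. Thus $X$ and $A$ have the same convex hull. Since $A$ consists of $0/1$ vectors, each of its members is a vertex of this hull, and the hull has no other integer point. Therefore $X=A$.

\begin{lemma}\label{lem:sidon}
If $|X_f|\ge2$, then at most one vector $t$ satisfies $t+X_f\subseteq A$.
\end{lemma}

\begin{proof}
First we show that $\chi_v+\chi_{v'}$ determines the unordered pair $\{v,v'\}$. The sum determines $\{v_i,v_i'\}$ for each $i$. This suffices if $v$ and $v'$ differ in at most one coordinate. Otherwise, for any two coordinates $i,j$ where they differ, the sum shows which value at $i$ occurs with which value at $j$. That determines the pair.

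Now suppose that $t\ne t'$ both qualify, and let $x\ne x'$ be in $X_f$. Then
\[
(t+x)+(t'+x')=(t+x')+(t'+x),
\]
with all four terms in $A$. But $t+x$ equals neither term on the right, a contradiction.
\end{proof}

Returning to the theorem, fix any $a\in A$. Walk down from the output, maintaining a gate $f$ with $|X_f|\ge2$ and a decomposition $a=t+x$ such that $x\in X_f$ and $t+X_f\subseteq A$. Initially $t=0$.

At an addition gate, write $x=x_1+x_2$ with $x_1$ and $x_2$ from the children's sets. One of those sets, say the first, has at least two elements. Move to that child, replacing $(t,x)$ by $(t+x_2,x_1)$. At a $\min$ gate, choose a child that attains the minimum at $g^0$ and whose set contains $x$. Move to it if its set has at least two elements. Otherwise stop.

Inputs have singleton sets, so the walk stops at some $\min$ gate $f$, at a child whose set is $\{x\}$. By Lemma~\ref{lem:sidon}, $f$ determines $t$. So $f$ and the chosen child determine $a$. It follows that $|A|$ is at most twice the number of $\min$ gates. This proves Theorem~\ref{thm:dp}.
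\end{proof}

\paragraph{Remarks.}
The proof needs the circuit to be correct only on the weights $w(g)$ with $g$ arbitrarily close to $g^0$. So the bound survives any pruning of subproblems or tests that makes the same choices on all those weights. It does not cover algorithms that, like Knuth's, branch on the results of comparing computed costs. Theorems~\ref{thm:clique} and~\ref{thm:triangle} do apply to such algorithms.

\paragraph{Extending the bounds to unsuccessful queries.}
In the \emph{standard} variant, the weighted queries alternate between non-keys (the gaps) and keys, beginning and ending with a non-key. The tree must identify every query, but may compare only with keys. Our bounds hold for this variant too, whether or not tests $\test{\le}{k}$ are allowed.

Consider the tile program from Theorem~\ref{thm:simulation}. It begins and ends with padding tiles, and no two non-padding tiles are adjacent. In any run, each non-padding tile starts at an odd multiple of a unit that is smaller than the tile. Split into halves each padding tile that directly follows another padding tile. This at most doubles the number of tiles and does not change the runs. Let the keys be the non-padding tiles and the left halves. Then non-keys and keys alternate as required, and in every run:
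\begin{enumerate}
\item[(1)] each non-key starts at a multiple of its length;
\item[(2)] no key of length $\ell$ ends at a multiple of $2\ell$.
\end{enumerate}

Build a tree from the run as in the proof of Theorem~\ref{thm:layout}. The shifts in that proof preserve (1) and (2) in every sub-layout with at least two tiles. Consider such a sub-layout, of size $L'$. If its midpoint is interior to a tile, that tile has length $L'/2$, so by (1) it is a key and the equality test is allowed. Otherwise, let $a$ be the tile that ends at the midpoint. If $a$ is a non-key, the next query in the full instance is a key $k$, and $\test{<}{k}$ makes the desired split. If $a$ is a key, then by (2) it has length $L'/2$, and $\test{=}{a}$ makes the split.

So every run is realized by a tree that compares only with keys. Conversely, every tree for the standard variant gives a tree of the same cost for the instance in which all queries are keys. The two optima are therefore equal, and Theorem~\ref{thm:weights} applies unchanged.

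\end{document}
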